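\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\co}{\operatorname{core}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{question}{Question}

\title{Polynomial approximation, local Smirnov classes and shift operators}
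\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure $\Po^t(\mu)$ of the polynomials in $\L^t(\mu)$, $1\le t<\infty$, when $\mu$ consists of a rapidly decreasing radial weight $G(1-|z|)$ on the unit disk and a weight $w$ on the circle. Malman has shown that the cyclic singular inner functions in $\Po^2(\mu)$ are those with no mass on the core of $w$, the largest open set on which $\log w$ is locally integrable. We prove that the core determines the whole space: if $x\log 1/G(x)$ is decreasing up to a constant factor, then $\Po^t(\mu)$ consists of all analytic functions of finite norm which are locally of Smirnov class on the core. A counterexample shows that the monotonicity cannot be dropped. Without it, we obtain the description under a necessary growth condition and an arbitrarily small amount of extra integrability. For every weight in Malman's class, we also identify all elements of the shift invariant subspace generated by a bounded function.
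\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Some background}
Let $dA$ and $dm$ be the normalized Lebesgue measures on the unit disk $\D$ and the unit circle $\T$, and let
\begin{equation}\label{mu}
d\mu(z)=G(1-|z|)\,dA(z)+w(z)\,dm(z).
\end{equation}
Here $w\geq0$ is integrable, and $G$ is positive, continuous and increasing on $(0,1]$. For $1\le t<\infty$, the space $\Po^t(\mu)$ is the closure of the analytic polynomials in $\L^t(\mu)$. The \textit{core} of $w$, written $\co(w)$, is the union of the open arcs on which $\log w$ is integrable.

Our standing assumptions are those of Malman in \cite{shift}. The radial weight satisfies
\begin{equation}\label{ExpDec}\tag{ExpDec}
\liminf_{x\to0^+}\,x\log1/G(x)>0
\end{equation}
and, for some $d>0$,
\begin{equation}\label{LogLog}\tag{LogLogInt}
\int_0^d\log\log(1/G(x))\,dx<\infty,
\end{equation}
while $w$ vanishes almost everywhere outside of its core. By \cite{revisiting}, where a conjecture of Kriete and MacCluer \cite{KM} was settled, the last assumption says exactly that $\Po^2(\mu)$ is \textit{irreducible}, that is, a space of analytic functions on $\D$.

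For $h\in H^\infty$, let $[h]$ be the closure in $\Po^t(\mu)$ of the polynomial multiples of $h$. The function $h$ is \textit{cyclic} if $[h]=\Po^t(\mu)$. We write $S_\nu$ for the singular inner function of a measure $\nu$, and $\N^+$ for the Smirnov class. The first two main theorems of \cite{shift} read as follows.

\begin{thm*}[\textbf{Malman}]
The function $S_\nu$ is cyclic in $\Po^2(\mu)$ if and only if $\nu(\co(w))=0$. If $\nu$ is carried by $\co(w)$, then $[S_\nu]\cap\N^+\subset S_\nu\N^+$.
\end{thm*}

Cyclicity is proved there by placing a small negative power of $S_\nu$ in $\Po^2(\mu)$. The theorem thus decides, for one family of functions, which of them can be approximated by polynomials. Our aim is to decide this for all functions.

\subsection{A description of the space}
By a \textit{lens} at $\xi\in\T$ we mean the intersection of $\D$ with a small disk centered at $\xi$. The Smirnov class of a lens is defined by conformal mapping. It consists of the analytic functions $f$ for which $\log^+|f|$ is majorized by the harmonic extension of a boundary function integrable with respect to harmonic measure.

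\begin{defn}\textbf{(Local Smirnov class)}
An analytic function in $\D$ is \textit{locally Smirnov} if it belongs to the Smirnov class of a lens at each point of $\co(w)$. We denote by $\X^t(\mu)$ the space of those $f\in\L^t(\mu)$ which are analytic and locally Smirnov in $\D$, and which agree with their non-tangential limits almost everywhere on $\co(w)$.
\end{defn}

Apart from the finiteness of the norm, nothing is required of $f$ near the complement of the core. We will use a monotone form of \eqref{ExpDec}: for some $c,d>0$,
\begin{equation}\label{Mon}\tag{Mon}
x'\log1/G(x')\geq c\,x\log1/G(x),\qquad0<x'<x<d.
\end{equation}
This holds for both families of model weights in \cite{shift}, namely $\exp(-cx^{-\beta})$ with $\beta\geq1$ and $\exp(-c\exp x^{-\alpha})$ with $0<\alpha<1$.

\begin{mainthm}\label{A}
Assume that $G$ satisfies \eqref{Mon}. Then
\[
\Po^t(\mu)=\X^t(\mu),\qquad1\le t<\infty.
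\]
\end{mainthm}

No smoothness or convexity of $G$ is assumed, and the core may be any open set. One immediate consequence is a version of Smirnov's maximum principle: $\Po^s(\mu)\cap\L^t(\mu)=\Po^t(\mu)$ for $1\le s<t$.

\begin{example}
Let $G(x)=\exp(-x^{-\beta})$ with $\beta>3$, and let $1\notin\co(w)$. For odd $n$ with $3\le n<\beta$, the function
\[
f(z)=\exp\Big(\Big(\frac{1+z}{1-z}\Big)^n\Big)
\]
is not in the Nevanlinna class. It is analytic and unimodular on $\T\setminus\{1\}$, and Theorem \ref{A} places both $f$ and $1/f$ in every $\Po^t(\mu)$.
\end{example}

\subsection{Irregular weights}
Let $\mathcal E(z)$ be the norm of the evaluation at $z\in\D$ on $\Po^t(\mu)$. Trivially, each $f\in\Po^t(\mu)$ satisfies, for some $C>0$,
\begin{equation}\label{Growth}\tag{Growth}
\log|f(z)|\le C\Big(\log^+\mathcal E(z)+\frac1{1-|z|}\Big),\qquad z\in\D.
\end{equation}
The next result needs only the standing assumptions.

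\begin{mainthm}\label{B}
Let $1\le t<r<\infty$, and let $f\in\L^t(\mu)$ satisfy $\int_\D|f|^r\,d\mu<\infty$. The following two statements are equivalent.
\begin{enumerate}[(i)]
\item $f\in\Po^t(\mu)$.
\item $f\in\X^t(\mu)$, and $f$ satisfies \eqref{Growth}.
\end{enumerate}
\end{mainthm}

Since Malman's theorem requires no regularity of $G$, one might expect that \eqref{Growth} and \eqref{Mon} are both superfluous. They are not. Note that \eqref{Mon} holds whenever $x\log1/G(x)$ stays between two positive constants near $0$. The description can fail as soon as the upper constant is allowed to grow.

\begin{mainthm}\label{Cex}
Let $\omega(x)\to\infty$ as $x\to0^+$. There exist $G$ and $w$ satisfying the standing assumptions, with $\co(w)=\T\setminus\{1\}$ and
\[
1\le x\log1/G(x)\le\omega(x)\qquad\text{for all small }x,
\]
and a function which lies in $\X^t(\mu)\setminus\Po^t(\mu)$ for every $t\in[1,\infty)$.
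\end{mainthm}

\subsection{Invariant subspaces and Cauchy integrals}
The following theorem holds without \eqref{Mon}.

\begin{mainthm}\label{Inv}
For $1\le t<\infty$ and non-zero $h\in H^\infty$, we have
\[
[h]=\{f\in\Po^t(\mu):f/h\text{ is analytic in }\D\text{ and locally Smirnov}\}.
\]
\end{mainthm}

An analytic function in the Nevanlinna class is locally Smirnov precisely when the singular inner function in the denominator of its canonical factorization has no mass on the core. The two parts of Malman's theorem are therefore the cases $f=1$ and $f\in\N^+$, with $t=2$. Under \eqref{Mon}, Theorems \ref{A} and \ref{Inv} together describe $[h]$ with no reference to approximation.

Let $M_n=\int_\D|z|^{2n}G(1-|z|)\,dA$. If the Fourier coefficients of $g\in\L^1(\T)$ satisfy
\begin{equation}\label{decay}
\sum_{n\geq0}|g_n|^2/M_n<\infty,
\end{equation}
then the Cauchy integral of $g$ has coefficients of order $\exp(-c\sqrt n)$. By the third main theorem of \cite{shift}, this forces $g$ to vanish almost everywhere outside of $\co(|g|)$. Theorem \ref{A} adds a Parseval formula.

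\begin{cor}\label{Parseval}
Assume \eqref{Mon} and \eqref{decay}. Let $f(z)=\sum_{n\geq0}f_nz^n$ satisfy $\sum|f_n|^2M_n<\infty$ and be locally Smirnov on $\co(|g|)$. If $f\overline g$ is integrable on that set, then
\[
\int_{\co(|g|)}f\overline g\,dm=\sum_{n\geq0}f_n\overline{g_n}.
\]
\end{cor}

\subsection{Additional comments and a question}

\subsubsection{Earlier work}
The inclusion $\Po^t(\mu)\subset\X^t(\mu)$ is the easy half of Theorem \ref{A}, and it is close to known results. Local Hardy space behaviour along an arc appears in the work of Trent \cite{Trent}, and our Lemma \ref{inclusion} is a variant of the permanence argument in \cite{shift}. Aleman, Richter and Sundberg \cite{ARS} obtained non-tangential limits in general irreducible spaces. For standard Bergman weights in place of $G$, Malman \cite{KR} has described the cyclic functions in the Nevanlinna class. The new part here is the converse inclusion, for functions which need not have any global factorization.

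\subsubsection{The methods}
Studying the Cauchy transform of an annihilating measure is classical, see Brennan \cite{Brennan}. The idea of making it analytic on the set where it is not too small, and then using the harmonic measure of that set, is Volberg's (see \cite{VJ} and \cite{Koosis}). Monotonicity conditions like \eqref{Mon} are customary in that theory. In Section \ref{PLsec}, the replacement of a point mass by densities lying below $\log1/w$ is taken from \cite{shift}, and the comparison with translates is the sliding device of elliptic equations. Section \ref{peaksec} uses points of maximum modulus in the manner of Wiman--Valiron theory.

\subsubsection{What remains open}
Theorem \ref{Cex} shows that \eqref{Mon} cannot be omitted, but we do not claim that it is necessary for each individual weight. For weights which violate it, we have not reached the endpoint in Theorem \ref{B}.

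\begin{question}
Does Theorem \ref{B} hold with $r=t$ in the absence of \eqref{Mon}?
\end{question}

\subsection{Outline of the rest of the article}
Section \ref{prelim} collects basic estimates, and Section \ref{PLsec} contains a Phragm\'en--Lindel\"of principle. Theorem \ref{B} is proved in Section \ref{annsec}. It supplies the test functions for the proof of Theorem \ref{A} in Section \ref{peaksec}. The counterexample is constructed in Section \ref{cexsec}, and the applications are proved in Section \ref{appsec}.

\subsection{Some notation}
We put $U=\co(w)$, $E=\T\setminus U$, $\delta=\delta(z)=1-|z|$ and
\[
\lambda(\delta)=t^{-1}\log1/G(\delta).
\]
Functions of $\delta$ are also regarded as radial functions on $\D$. After multiplying $\mu$ by a constant, we have $\lambda\geq1$ and $\lambda\geq c/\delta$. Condition \eqref{Mon} then takes the form
\begin{equation}\label{mon}
\delta'\lambda(\delta')\geq c_0\,\delta\lambda(\delta),\qquad0<\delta'\le\delta\le1,
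\end{equation}
with $0<c_0\le1$. The Poisson integral of $\psi\in\L^1(\T)$ is $P[\psi]$. Recall that $P[\psi]=o(1/\delta)$. The length of an arc $I$ is $|I|$, and $c,C$ are positive constants which may change from line to line.

\section{Point evaluations and Cauchy transforms}\label{prelim}

\subsection{Necessary conditions}

\begin{lem}\label{point}
There is a positive, continuous and decreasing function $\ell(\delta)=o(1/\delta)$ such that $\log|f|\le\lambda+\ell$ for every analytic $f$ with $\int_\D|f|^t\,d\mu\le1$.
\end{lem}

\begin{proof}
Let $M(\delta)$ be the maximum of $\log^+|f|$ on the circle $1-|z|=\delta$. For $0<\eta\le\delta\le1/4$, the mean value inequality on disks of radius $\eta$ gives $M(\delta+\eta)\le\lambda(\delta)+2\log(1/\eta)$. In particular, $M(\delta/2)\le C\lambda(\delta/4)$. With $\eta=\delta/\lambda(\delta/4)$, the three circles theorem yields
\[
M(\delta)\le M(\delta+\eta)+C\frac\eta\delta M(\delta/2)\le\lambda(\delta)+2\log\frac{\lambda(\delta/4)}\delta+C.
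\]
The function $\log\lambda$ is monotone and integrable, so it is $o(1/\delta)$.
\end{proof}

\begin{lem}\label{inclusion}
If $\theta$ is inner and $f\in[\theta]$, then $f\in\X^t(\mu)$, and $f/\theta$ is analytic and locally Smirnov. In particular, $\Po^t(\mu)\subset\X^t(\mu)$.
\end{lem}

\begin{proof}
Let $p_j$ be polynomials with $\theta p_j\to f$. The convergence is locally uniform in $\D$, so $f/\theta$ is analytic. Fix a closed arc $I\subset U$. The inequality
\[
\log^+|p_j|\le\log^+(1/w)+\log^+(|p_j|^tw)
\]
shows that the functions $\psi_j=1_I\log^+|p_j|$ are uniformly integrable. They converge in measure, and hence in $\L^1(\T)$. The normalized outer functions $O_j$ with $|O_j|=e^{-\psi_j}$ therefore converge to an outer function $O$, pointwise in $\D$ and in measure on $\T$.

Extended by zero, $\log^+|O_j\theta p_j|$ is subharmonic across the interior of $I$, and it is at most $C\lambda$ in $\D$. The Levinson--Sj\"oberg theorem \cite{Domar} says that the subharmonic functions on a rectangle which obey a bound $v(x+iy)\le F(|y|)$, with $\log^+F$ integrable, are uniformly bounded above on compact subsets. Thus $O_j\theta p_j$ is uniformly bounded on a lens $L$ at any interior point of $I$, and it converges weak-star in $H^\infty(L)$ to $Of$. On $\partial L\cap\T$ the weak-star limit agrees with the limit in measure. This identifies the boundary values of $f$, and since $O$ is outer on $L$, we get $f\in\X^t(\mu)$. Divisibility by the inner factor of $\theta|L$ also passes to the limit, so $f/\theta$ is in the Smirnov class of $L$.
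\end{proof}

\subsection{Cauchy transforms}
For a finite complex measure $\sigma\ll\mu$ and $z\in\D$, put
\[
\C\sigma(z)=\int\frac{d\sigma(\xi)}{\xi-z},\qquad\Rf\sigma(z)=\C\sigma(1/\overline z)=-\overline z\int\frac{d\sigma(\xi)}{1-\xi\overline z}.
\]
We only restrict $\C\sigma$ to circles on which the integral converges absolutely almost everywhere. This is so for almost every circle in a concentric family. If $\sigma$ has a locally bounded density in $\D$, then the integral converges absolutely throughout $\D$. On such a circle $\gamma$, we have
\begin{equation}\label{weak}
\operatorname{length}\{z\in\gamma:|\C\sigma(z)|>\alpha\}\le C\|\sigma\|/\alpha,
\end{equation}
with an absolute constant. This is Kolmogorov's inequality, applied after the parts of $\sigma$ inside and outside of $\gamma$ have been swept onto $\gamma$. Next,
\begin{equation}\label{kernel}
\C\sigma(z)-\Rf\sigma(z)=\int\frac{1-|z|^2}{(\xi-z)(1-\xi\overline z)}\,d\sigma(\xi).
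\end{equation}
For $\xi\in\T$, the kernel is $\overline\xi$ times the Poisson kernel. A measure with compact support in $\D$ contributes $o(1)$ as $|z|\to1$. Together with \eqref{weak}, this gives
\begin{equation}\label{jump}
(\C\sigma-\Rf\sigma)(r\xi)\to\overline\xi\,\frac{d\sigma}{dm}(\xi)\quad\text{in measure on }\T,\qquad r\to1.
\end{equation}

We also use a theorem of Aleksandrov (\cite{Aleksandrov}, see also \cite{CMR}): if $F\in\N^+$ and $m(|F|>\alpha)=o(1/\alpha)$, then
\begin{equation}\label{Aint}
F(0)=\lim_{\alpha\to\infty}\int_{\{|F|\le\alpha\}}F\,dm.
\end{equation}
The Cauchy integral of any function in $\L^1(\T)$ satisfies these hypotheses.

\begin{lem}\label{defect}
Let $k$ be an element of the dual of $\L^t(\mu)$ such that $k\mu$ annihilates the polynomials. Let $f$ be analytic and locally Smirnov, extended to $U$ by its boundary values, and assume that $\sigma=fk\mu$ is finite. Put
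\begin{equation}\label{H}
H=f\,\C(k\mu)-\C\sigma.
\end{equation}
\begin{enumerate}[(i)]
\item $H$ is analytic and locally Smirnov, and $H=-\Rf\sigma$ almost everywhere on $U$.
\item If $f\in\Po^t(\mu)$, then $H=0$.
\item If $H\in\N^+$ and $H=-\Rf\sigma$ almost everywhere on $E$, then $\int fk\,d\mu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula
\[
H(z)=-\int\frac{f(\xi)-f(z)}{\xi-z}\,k(\xi)\,d\mu(\xi)
\]
shows that $H$ is analytic. It also proves (ii), because the difference quotients of a function in $\Po^t(\mu)$ belong to that space.

On a lens at a point of $U$, write $f=f_1/f_2$ with $|f_1|,|f_2|\le1$ and $f_2$ outer. Then $|f_2H|\le|\C(k\mu)|+|\C\sigma|$. By \eqref{weak}, the integrals of $|f_2H|^{1/2}$ are bounded over a sequence of curves which exhaust the lens, each made of two circular arcs. So $f_2H$ belongs to the class $E^{1/2}$ of the lens, which is contained in its Smirnov class (see \cite[Chapter 10]{Duren}). Since $\Rf(k\mu)=0$, applying \eqref{jump} to $k\mu$ and to $\sigma$ gives the boundary values in (i).

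For (iii), write $\Rf\sigma(z)=\overline{zF(z)}$. Then $F$ is the Cauchy integral of the sweep of $-\overline\sigma$ onto $\T$, which is absolutely continuous. By hypothesis and (i), we have $zH=-\overline F$ almost everywhere on $\T$. Applying \eqref{Aint} to $zH$ and to $F$, we get $0=-\overline{F(0)}=\int d\sigma$.
\end{proof}

\section{A Phragm\'en--Lindel\"of principle}\label{PLsec}

Let $K\subset\D$ be a locally finite union of closed disks of positive radii, and let $\Omega=\D\setminus K$. It is convenient to express harmonic measure through Brownian motion $B$, started at $z\in\D$. We use the fact that Poisson integrals, and functions which are locally in the Nevanlinna class, converge along almost every Brownian path to their non-tangential limits (see \cite{Durrett}). Let $\tau$ be the first time at which $B$ is outside of $\Omega$. Put
\[
\varphi=\begin{cases}\lambda&\text{on }\D,\\ \max(1,t^{-1}\log1/w)&\text{on }\T,\end{cases}
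\qquad V(z)=\E_z\,\varphi(B_\tau).
\]
In this section we assume that $V$ is finite in $\D$. Then $V\geq1$, $V$ is harmonic in $\Omega$, and $V=\lambda$ on $K$. Since the points of $K$ are regular, $V$ is lower semicontinuous in $\D$. Moreover, $\varphi=\infty$ almost everywhere on $E$, so
\begin{equation}\label{avoid}
B_\tau\in K\cup U\quad\text{almost surely, for every starting point.}
\end{equation}

The maximum principle will be used in the following form. Let $\Omega'\subset\Omega$ be open, with exit time $\tau'$. If $v$ is subharmonic in $\Omega'$, and $v\le CV+P[\psi]$ there for some $\psi\in\L^1(\T)$, then
\begin{equation}\label{MP}
v(z)\le\E_z\,v(B_{\tau'}),\qquad z\in\Omega',
\end{equation}
where $v(B_{\tau'})$ is the upper limit along the path. Indeed, the values of $V$ and $P[\psi]$ at the exit times of an exhaustion of $\Omega'$ are conditional expectations of fixed integrable variables. They are therefore uniformly integrable, and Fatou's lemma applies.

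\begin{prop}\label{PL}
Let $\Lambda=1/\delta$, or let $\Lambda=\lambda$ and assume \eqref{Mon}. Let $g$ be analytic and locally Smirnov, and suppose that
\[
\log^+|g|\le C(V+\Lambda)\ \text{ in }\D,\qquad\log^+|g|\le\varphi+\psi\ \text{ a.e. on }U,
\]
where $0\le\psi\in\L^1(\T)$. Then $\log^+|g|\le C'V+P[\psi]$ for some $C'$, and consequently
\[
\log^+|g(z)|\le\E_z\log^+|g(B_\tau)|,\qquad z\in\D.
\]
\end{prop}

\begin{proof}
In both cases $\Lambda\le C\lambda$, and $\Lambda$ satisfies \eqref{mon}. For large $C'$, the function
\[
v=\big(\log^+|g|-C'V-P[\psi]\big)^+
\]
vanishes on $K$ and satisfies $v\le C\Lambda$. It is continuous and subharmonic in $\D$. We must show that $v=0$.

\textit{Step 1: $v$ tends to zero at each point of $U$.} For each $j$ and a large constant $C_j$, the subharmonic function $P[\min(\varphi,j)]+C_j\log|z|$ is bounded above and is at most $\varphi$ on $\overline\D$. Hence it is at most $V$. So the lower non-tangential limit of $V$ is at least $\varphi$ almost everywhere, and $v$ has non-tangential limit zero almost everywhere on $U$. Since $g$ is locally Smirnov, the least harmonic majorant of $v$ in a lens is the harmonic extension of its boundary values, and these vanish on $\T$. The claim follows. If $E$ is empty, this finishes the proof.

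\textit{Step 2: radii ending in $E$.} Write $z=e^{i\zeta}$ with $\zeta=x+iy$, and let $M(y)=\max_xv$. The function $M$ is convex and decreasing. We claim that
\begin{equation}\label{ray}
M(y)\le CV(e^{-y}\xi),\qquad\xi\in E,\ y>0.
\end{equation}
Since $V\geq1$, it suffices to consider $y=s\le1/2$ with $M(s)>0$. Let $s'$ be the zero of a supporting line of $M$ at $s$ if this zero lies in $(s,2s]$, and let $s'=2s$ otherwise. With $N=M(s)/(s'-s)$, we have $M(y)\geq N(s'-y)/2$ for $0<y\le s'$. Put $A=N(s')^2$. Then
\[
A\Big(\frac1y-\frac1{s'}\Big)\le\begin{cases}4M(y),&s'/2\le y\le s',\\4s'M(s'/2)/y,&0<y\le s'/2.\end{cases}
\]
By \eqref{mon} for $\Lambda$, both bounds are at most $C\Lambda$ on the circle $|z|=e^{-y}$. The maximum of the Poisson kernel on that circle is $p(y)=\coth(y/2)$, and $p(y)-p(s')$ is comparable to $1/y-1/s'$ for $y\le s'$.

The function $\varphi$ is not integrable in any neighbourhood of $\xi\in E$. So there are bounded functions $0\le\psi_j\le\varphi$ of integral $A$ whose supports shrink to $\xi$. The bounded harmonic function $P[\psi_j]-Ap(s')$ is at most $C\varphi$ on $\overline\D$, and hence at most $CV$. Letting $j\to\infty$, we obtain
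\[
CV(e^{-s}\xi)\geq A\big(p(s)-p(s')\big)\geq cM(s).
\]

\textit{Step 3: sectors over $U$.} Let $\{a<x<b\}$ be a component of $U$, and let $S$ be the sector above it. By Step 1, $v$ is bounded on the middle radius of $S$, say by $C_S$. Let $v_a$ equal $(v-C_S)^+$ for $a<x<(a+b)/2$, and zero for larger $x$. For $\epsilon>0$, the translate $v_a(\zeta+\epsilon)$ is subharmonic and bounded in $S$, and it vanishes on $\partial S\cap\T$. It is also at most $M(y)$. Now $M(y)\le CV$ on the two sides of $S$ by \eqref{ray}, and the same holds on $K$, where $V=\lambda$. Thus \eqref{MP}, used in $S\cap\Omega$, gives $v_a(\zeta+\epsilon)\le CV$ in $S$.

Let $\epsilon\to0$, and argue in the same way at $b$. We get $v\le CV+C_S$ in $S$. This allows us to apply \eqref{MP} to $v$ itself in $S\cap\Omega$, and \eqref{ray} gives $v\le CV$ with $C$ independent of $S$. Hence $v\le CV$ in all of $\D$. Finally, \eqref{MP} in $\Omega$ and \eqref{avoid} show that $v=0$.
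\end{proof}

\section{Annihilating measures}\label{annsec}

\subsection{The set where the Cauchy transform is small}
Suppose that $f\in\X^t(\mu)\setminus\Po^t(\mu)$, and that either \eqref{Mon} holds or $f$ satisfies \eqref{Growth}. If $t>1$, let $p$ be the element of $\Po^t(\mu)$ nearest to $f$, and put
\[
f_0=(f-p)/\|f-p\|,\qquad k=|f_0|^{t-2}\overline{f_0}.
\]
If $t=1$, put $f_0=f/\|f\|$ and choose $k$ with $|k|\le1$ by the Hahn--Banach theorem. In both cases $f_0\in\X^t(\mu)$, the measure $k\mu$ annihilates $\Po^t(\mu)$, and
\begin{equation}\label{k}
|k|\le|f_0|^{t-1},\qquad\int fk\,d\mu\neq0,\qquad\int f_0k\,d\mu\ne0.
\end{equation}
Let $\Phi=\C(k\mu)$ and $\sigma=fk\mu$, and define $H$ by \eqref{H}. Lemma \ref{point} gives
\[
|k|G\le\rho:=e^{-\lambda+t\ell}\le Ce^{-\lambda/2},\qquad|fk|G\le Ce^{t\ell}.
\]
It follows that
\begin{equation}\label{crude}
\log^+(|f|\rho)+\log^+|\Phi|+\log^+|\C\sigma|=o(1/\delta).
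\end{equation}
Moreover, $\Phi$ is the sum of a function continuous on $\overline\D$ and the function $\C(kw\,dm)\in\N^+$. By \eqref{jump}, its boundary values are $\overline\xi kw$.

\begin{lem}\label{Klem}
There is a set $K$ as in Section \ref{PLsec} such that $|\Phi|\le2\rho$ on $K$, $V\le C\lambda$ in $\D$, and
\begin{equation}\label{HMP}
\log^+|H(z)|\le\E_z\log^+|H(B_\tau)|,\qquad z\in\D.
\end{equation}
\end{lem}

\begin{proof}
Choose $K$ with $\{|\Phi|\le\rho\}\subset K\subset\{|\Phi|<2\rho\}$. Let $\alpha=-kG/\Phi$ on $\Omega$ and $\alpha=0$ elsewhere. Then $|\alpha|\le1$, so $\C(\alpha\,dA)$ is bounded and continuous. Since $\overline\partial\Phi=-kG$ and $\overline\partial\,\C(\alpha\,dA)=-\alpha$, the function $\Phi\exp\C(\alpha\,dA)$ is analytic and zero-free in $\Omega$. On $\T$, we have $|\Phi|\le(|f_0|^tw)^{1-1/t}w^{1/t}$. Therefore we can choose $\psi\in\L^1(\T)$ so large that the harmonic function
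\[
u=P[\psi]-\log\big|\Phi\exp\C(\alpha\,dA)\big|
\]
is at least $1$ in $\Omega$ and has boundary values at least $\varphi/2$. Fatou's lemma gives $V\le2u$. As $|\Phi|\geq e^{-\lambda}$ in $\Omega$, we have $u\le C\lambda$, and so $V\le C\lambda$.

We check that Proposition \ref{PL} applies to $f$. On $U$ we have $\log^+|f|\le\varphi+|f|^tw$. Under \eqref{Mon}, the required bound in $\D$ comes from Lemma \ref{point}. To use \eqref{Growth} instead, note that a polynomial $p$ of norm one satisfies
\[
\log|p(z)|\le\E_z\log^+|p(B_\tau)|\le CV(z)+P[|p|^tw](z)\le CV(z)+2/\delta.
\]
Thus $\log^+\mathcal E\le CV+2/\delta$, and \eqref{Growth} implies $\log^+|f|\le C(V+1/\delta)$.

The proposition and \eqref{crude} now give $\log^+|H|\le C(V+1/\delta)$. By Lemma \ref{defect}(i), $H$ is locally Smirnov and $\log^+|H|$ is integrable on $U$. A second application of the proposition, this time to $H$, proves \eqref{HMP}.
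\end{proof}

\subsection{Proof of Theorem \ref{B}}
Lemma \ref{inclusion} shows that (i) implies (ii). Suppose that (ii) holds and (i) fails, and use the notation above. Lemma \ref{point}, with the exponent $r$, gives $\log|f|\le(t/r)\lambda+o(1/\delta)$. Hence $|f|\rho\to0$ as $|z|\to1$. In particular, $\sigma|\D$ has a bounded density, and its Cauchy transform is continuous in the plane.

We now have $|H|\le C+|\C(\sigma|\T)|$ on $K$, and $|H|=|\Rf\sigma|$ on $U$. So $\log^+|H|\le P[\psi]$ on $K\cup U$ for some $\psi\in\L^1(\T)$, and \eqref{HMP} extends this inequality to $\D$. Thus $H\in\N^+$.

By \eqref{kernel},
\[
H+\Rf\sigma=f\Phi-P[\overline\xi fkw]+o(1),\qquad|z|\to1.
\]
By \eqref{avoid} and the Markov property, almost every Brownian path which leaves $\D$ through $E$ visits $K$ at times arbitrarily close to its exit. Along these visits, the right-hand side tends to zero. So $H=-\Rf\sigma$ almost everywhere on $E$, and Lemma \ref{defect}(iii) contradicts \eqref{k}. \qed

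\section{Peak functions and the critical exponent}\label{peaksec}

Without extra integrability, the pointwise estimates no longer show that $f\Phi$ is bounded on $K$. We will instead estimate it on short arcs, by testing $k\mu$ against powers of $H$ itself.

Assume \eqref{Mon}, and suppose that $\X^t(\mu)\ne\Po^t(\mu)$. We keep the notation of Section \ref{annsec} and replace $f$ by $f_0$, so that $\|f\|=1$ and $|\sigma|\le|f|^t\mu$. Put
\[
Q(z)=\int\frac{1-|z|^2}{|1-\overline\xi z|^2}|f(\xi)|^t\,d\mu(\xi)\le2\Re\int\frac{|f(\xi)|^t}{1-\overline\xi z}\,d\mu(\xi).
\]
Both $Q$ and $|\Rf\sigma|$ are dominated by moduli of functions in $\N^+$. We may therefore fix an outer function $O$ with
\begin{equation}\label{O}
|O|\geq1+Q+|\Rf\sigma|\quad\text{in }\D.
\end{equation}

\subsection{Technical lemmas}

\begin{defn}\textbf{(Test functions)}
An analytic function $q$ is a \textit{test function} if it is locally Smirnov, $|q|\le1$ almost everywhere on $U$, and $\log^+|q|=o(1/\delta)$.
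\end{defn}

By Theorem \ref{B}, we have $q^nH^\infty\subset\Po^t(\mu)$ for every test function $q$ and every integer $n\geq1$.

\begin{lem}\label{test}
The function $H/O$ is a test function.
\end{lem}

\begin{proof}
In view of Lemma \ref{defect}(i), only the growth needs a proof. Let $\epsilon>0$. By \eqref{crude}, $\log^+|H|\le C_\epsilon+\epsilon/\delta$ on $K$. By \eqref{mon},
\[
\frac1{\delta'}\le\frac1\delta+\frac{\lambda(\delta')}{c_0\,\delta\lambda(\delta)}\qquad\text{for all }\delta,\delta'\in(0,1].
\]
Take $\delta'=\delta(B_\tau)$ on the event $B_\tau\in K$. Then \eqref{HMP} and the bound $V\le C\lambda$ give
\[
\log^+|H|\le\log|O|+C_\epsilon+C\epsilon/\delta.\qedhere
\]
\end{proof}

For an arc $I\subset\T$ and $0<s\le1/2$, we define the radial functions
\[
\Gamma_I(z)=\frac1t\log\Big(e^{t\lambda(z)}+\frac1{m(I)}\int_I\big|f(|z|\xi)\big|^t\,dm(\xi)\Big),\qquad\gamma_s(z)=\frac s{1-(1-s)|z|^2}.
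\]
They satisfy $\lambda\le\Gamma_I\le\lambda+\ell+1$ and $0<\gamma_s\le1$. Below, $R^{O(1)}$ denotes a quantity bounded by $CR^N$, where $N$ is absolute and $C$ depends only on $\mu$ and $t$. The point of the next lemma is that its bound does not grow with $n$.

\begin{lem}\label{touch}
Let $q$ be a test function, $n\geq1$ an integer, and $R\geq2$. Suppose that $\log|q|+\gamma_s-\Gamma_I/n$ attains its maximum over $\D$ at a point $a$ with $|a|\geq1/2$, and that this maximum is at least $2$. Suppose also that
\begin{enumerate}[(i)]
\item $s/R\le\delta(a)\le Rs$,
\item $|I|\le Rs$, and $I$ contains the arc of length $s/R$ centered at $a/|a|$,
\item $\log|q(z)|\le R$ for $|z|\le1-\delta(a)/2$.
\end{enumerate}
Then there is a point $z$ with $|z|=|a|$ and $|z-a|\le\delta(a)/4$ such that $|q(z)|\geq|q(a)|/e$ and
\[
|H(z)+\Rf\sigma(z)|\le R^{O(1)}\beta,\qquad\beta:=Q(a)+s+s^{-2}e^{-n/(400R^3)}.
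\]
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_I$, let $A$ be the value of the maximum, and put $d(z,b)=\min(1,|z-b|/s)$.

\textit{Step 1: one peak function.} Let
\[
\kappa_b(z)=\frac s{1-(1-s)\overline bz},\qquad u_b=2\kappa_b-\gamma_s(b).
\]
The $\kappa_b$ are the reproducing kernels of a Hilbert space, and $\|\kappa_b\|^2=\gamma_s(b)$. Estimating $\|\kappa_z-\kappa_b\|$ from below by the distance from $\kappa_b$ to the line spanned by $\kappa_z$, we get for $|b|=|a|$ that
\begin{equation}\label{gap}
\gamma_s(z)-\Re u_b(z)=\|\kappa_z-\kappa_b\|^2\geq\gamma_s(b)\frac{(1-s)|z-b|^2}{|1-(1-s)\overline bz|^2}\geq\frac{d(z,b)^2}{100R^3}.
\end{equation}
Here we used $\gamma_s(b)\geq1/(3R)$ and $|1-(1-s)\overline bz|\le3Rs+|z-b|$. Consequently,
\begin{equation}\label{peak0}
\log|qe^{u_b-A}|\le\frac\Gamma n-\frac{d(\cdot,b)^2}{100R^3}\quad\text{in }\D.
\end{equation}
For $b=a$, equality holds at the point $a$.

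\textit{Step 2: moving the peak.} The point $a$ maximizes $|q|$ on its circle, and $|q(a)|\geq1$. By (iii) and the three circles theorem, $|q(z)|\le2|q(a)|$ for $|z|\le|a|+c\,\delta(a)/R$. So for $\varrho=cR^{-2}$ with a small $c$, Schwarz's lemma lets us write $q=q(a)e^\chi$, with $|\chi|\le1$, on the disk $|z-a|<\varrho s$.

Let $\epsilon=c'R^{-12}$, where $c'$ is a still smaller absolute constant, and let
\[
J=\{e^{i\vartheta}a:|\vartheta|\le\epsilon s\}.
\]
For $b=e^{i\vartheta}a\in J$, the function $\chi_b(z)=\chi(z)-\chi(e^{-i\vartheta}z)$ is $O(\epsilon/\varrho)$ on the disk $D_b=\{|z-b|<\varrho s/2\}$. Set
\[
l_b(z)=\chi_b(b)+(1-|b|^2)\chi_b'(b)\frac{z-b}{1-\overline bz},\qquad g_b=q\,e^{u_b-l_b-A}.
\]
Then $\|l_b\|_\infty\le C\epsilon R^5$, and $\chi_b-l_b$ has a double zero at $b$. Hence both $|\chi_b-l_b|$ in $D_b$ and $|l_b|$ outside of $D_b$ are at most $C\epsilon R^9d(\cdot,b)^2$. In $D_b$ we have
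\[
g_b(z)=(qe^{u_a-A})(e^{-i\vartheta}z)\,e^{\chi_b(z)-l_b(z)}.
\]
We use \eqref{peak0} for $a$ inside $D_b$, recalling that $\Gamma$ is radial, and for $b$ outside of $D_b$. The result is
\begin{equation}\label{peak}
\log|g_b|\le\frac\Gamma n-\frac{d(\cdot,b)^2}{200R^3}\quad\text{in }\D,\quad\text{with equality at }b.
\end{equation}
On $U$ we have $\log|g_b|\le-1/2$, since $A\geq2$. The second derivative of $\log|g_b|$ along $J$ is at most $C(\varrho s)^{-2}$ in modulus, and the first vanishes at $b$. Thus $|g_b|^n\geq e^{\Gamma(a)-1}$ at the points of $J$ within distance $\epsilon s/\sqrt n$ of $b$.

\textit{Step 3: summation.} Divide $J$ into $\lceil\sqrt n\,\rceil$ equal arcs $J_j$, and let $g_j$ be the function $g_b$ for the midpoint $b$ of $J_j$. Let $D=\{z\in\D:|z-a|<2s\}$. Summing the Gaussian bounds in \eqref{peak} gives
\[
\sum_j|g_j|^n\le R^{O(1)}e^\Gamma\big(1_D+e^{-n/(400R^3)}\big)\quad\text{in }\D.
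\]
On $U$ the sum is at most $Ce^{-n/4}$. By \eqref{k}, $e^\Gamma|k|\le e^{t\Gamma}+|f|^t$. The definition of $\Gamma$, together with (i) and (ii), shows that the integral of this last function against $\mu$ is at most $CR/s$ over $\D$. Over $D$, it is at most
\[
Cs^2+CR\int_{\{|\xi-a|\le CRs\}}|f|^t\,d\mu\le R^{O(1)}s\big(s+Q(a)\big).
\]
Therefore $\sum_j\|g_j^nk\mu\|\le R^{O(1)}s\beta$.

Lemma \ref{defect}(ii) gives $g_j^n\Phi=\C(g_j^nk\mu)$. Applying \eqref{weak} on each $J_j$, we find that $e^{\Gamma(a)}|\Phi|\le R^{O(1)}\beta$ on $J$, outside of a set of length $|J|/4$. By Chebyshev's inequality, $|f|\le R^{O(1)}e^{\Gamma(a)}$ outside of another such set.

It remains to estimate $\C\sigma-\Rf\sigma$ on $J$. By \eqref{kernel}, the part of $\sigma$ in $\{|\xi-a|\geq\delta(a)/2\}$ contributes at most $CQ(a)$. The rest of $\sigma$ has mass at most $C\delta(a)Q(a)$. By \eqref{weak}, it contributes at most $R^{O(1)}Q(a)$ outside of a third set of length $|J|/4$. Since $H+\Rf\sigma=f\Phi-(\C\sigma-\Rf\sigma)$, any remaining point of $J$ has the required properties.
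\end{proof}

Put $\epsilon_0=c_0/100$, with $c_0$ from \eqref{mon}.

\begin{lem}\label{local}
Let $s$ be sufficiently small, $|z_0|=1-s$ and $20\le M\le s^{-1/8}$. Suppose that a test function $q$ satisfies
\[
\log|q(z_0)|\geq M,\qquad\log|q|\le M(1.01+\epsilon_0s/\delta)\ \text{ in }\D.
\]
Then there is a point $z$ with $|z-z_0|\le5s$ and $\delta(z)\geq\epsilon_0s$ at which
\[
\log|q(z)|\geq0.4M-2,\qquad|H(z)+\Rf\sigma(z)|\le M^{O(1)}\big(Q(z)+s\big).
\]
\end{lem}

\begin{proof}
Let $p(z)=s/(1-\overline{z_0}z)$. Then $|p|\le1$ and $p(z_0)\geq1/2$, and $q_1=qe^{M(p-1)}$ is a test function with $|q_1|\le|q|$. Let $I$ be the arc of length $20s$ centered at $z_0/|z_0|$, and put
\[
n=\lceil20\lambda(s)/M\rceil,\qquad F=\log|q_1|+\gamma_s-\Gamma_I/n.
\]
For small $s$ we have $\Gamma_I(z_0)\le2\lambda(s)$, and so $F(z_0)\geq0.4M$. Also $nM\le21\lambda(s)$, so \eqref{mon} gives $\Gamma_I/n\geq2\epsilon_0M(s/\delta-1)$ in $\D$. Hence
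\[
F\le M\big(0.1+|p|-\epsilon_0s/\delta\big).
\]
It follows that $F$ attains its maximum at a point $a$ with $|p(a)|\geq0.3$ and $\delta(a)\geq\epsilon_0s$. In particular, $|a-z_0|$ and $\delta(a)$ are at most $4s$, and $\log|q_1(a)|\geq0.4M-1$. Lemma \ref{touch} applies to $q_1$ with $R=CM$. Since $n/R^3\geq cs^{-1/2}$, the last term of $\beta$ is at most $s$. Finally, $Q(a)$ is comparable to $Q(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $q=H/O$, and let $M(\delta)$ be the maximum of $\log^+|q|$ on the circle $1-|z|=\delta$. We first show that $M$ is bounded. Suppose that it is not.

By Lemma \ref{test}, the function $\log|q|+\gamma_{1/2}-\Gamma_\T/n$ tends to $-\infty$ at $\T$. So it attains its maximum at some point $a_n$. As $n\to\infty$, the maximum tends to infinity and $\delta_n=\delta(a_n)\to0$. Lemma \ref{touch}, with $s=1/2$, $I=\T$ and $R=C/\delta_n$, gives $\log|q(a_n)|\le C\log(1/\delta_n)$ for large $n$. By the maximality of $a_n$,
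\[
M(\delta)\le\frac{C\lambda(\delta)}n+1+C\log\frac1{\delta_n}-\frac{\lambda(\delta_n)}n.
\]
Given a small $\delta$, take $n=\lceil\lambda(\delta)\rceil$. If $\delta_n<\delta$, then $\lambda(\delta_n)/n\geq c\,\delta/\delta_n$ by \eqref{mon}. Whether or not $\delta_n<\delta$, we conclude that
\begin{equation}\label{logbound}
M(\delta)\le C\log(1/\delta).
\end{equation}

In particular, $\delta^{\epsilon_0}M(\delta)\to0$. So there are arbitrarily small $s$ at which this function attains its maximum over $(0,s]$. For such $s$ and all $\delta$,
\[
M(\delta)\le M(s)\max(1,s/\delta)^{\epsilon_0}\le M(s)(1+\epsilon_0s/\delta).
\]
By \eqref{logbound}, Lemma \ref{local} applies with $M=M(s)$. At the point $z$ which it provides, \eqref{O} gives
\[
e^{0.4M(s)-2}\le|q(z)|\le M(s)^{O(1)}.
\]
This is impossible when $M(s)$ is large. Thus $q$ is bounded, and $H\in\N^+$.

Next, let $q$ be instead the bounded outer function with $\log|q|=20.2\,P[1_E]$. It is a test function. At almost every $\xi\in E$, it satisfies the hypotheses of Lemma \ref{local} with $M=20$ and $z_0=(1-s)\xi$, for all small $s$. Moreover, $Q(r\xi)\to0$ in $\L^1(E)$ as $r\to1$. Indeed, the part of $Q$ coming from $\T$ converges to $|f|^tw$, which vanishes on $E$. The other part has integral
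\[
\int_\D\frac{1-r^2}{1-r^2|z|^2}|f(z)|^t\,d\mu(z),
\]
which tends to zero by dominated convergence. Pass to a sequence of radii along which $Q(r\xi)\to0$ almost everywhere on $E$. As $Q(z)\le CQ(z_0)$ in Lemma \ref{local}, we obtain, for almost every $\xi\in E$, a sequence tending non-tangentially to $\xi$ along which $H+\Rf\sigma\to0$.

Hence $H=-\Rf\sigma$ almost everywhere on $E$, and Lemma \ref{defect}(iii) contradicts \eqref{k}. \qed

\section{A counterexample}\label{cexsec}

In this section we write $z=e^{i\zeta}$ with $\zeta=x+iy$, $|x|\le\pi$, and we put $\Pi(\zeta)=y/|\zeta|^2$. The function $\log1/G$ will drop to the size $1/y$ at a sparse sequence of heights $y=s_j$. These drops limit the growth of all functions in $\Po^t(\mu)$. A subharmonic function with a strong enough singularity at $z=1$ can nevertheless pass through them.

\subsection{A subharmonic function}

\begin{lem}\label{block}
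Given $a\geq1$ and $0<\epsilon\le1$, there exist $R\geq4a/\epsilon$, $a'\geq2a$ and a continuous subharmonic function $\psi$ in the upper half-plane such that $0\le\psi\le a'\Pi$ and
\[
\psi=a\Pi\ \text{ for }|\zeta|\geq R,\qquad\psi=a'(\Pi-y)\ \text{ for }|\zeta|\le1/2,\qquad\psi\le\epsilon\ \text{ for }y\geq1.
\]
\end{lem}

\begin{proof}
Let $X=2\pi a/\epsilon$, $R_0=20X$ and
\[
F_0(\zeta)=\frac aX\int_{-X}^X\frac{du}{u-\zeta}.
\]
Then $\Im F_0\le\epsilon/2$, and $1.8a\Pi\le\Im F_0\le2.3a\Pi$ for $|\zeta|\geq R_0$. By Runge's theorem, $F_0$ is a uniform limit of real polynomials $F$ in $1/\zeta$ on the complement of the rectangle $\{|x|<2X,\ |y|<1\}$. The difference $F-F_0$ is real on the real axis. By Cauchy's estimate in the variable $1/\zeta$, its imaginary part is therefore bounded by a small multiple of $\Pi$ for $|\zeta|\geq R_0$. Fix $F$ with $\Im F\le\epsilon$ for $y\geq1$, and with $1.5a\Pi\le\Im F\le3a\Pi$ for $|\zeta|\geq R_0$.

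The harmonic function $h=\Im F-ay/(4R_0^2)$ exceeds $a\Pi$ on $|\zeta|=R_0$, and is smaller than $a\Pi$ for $|\zeta|\geq R:=3R_0$. Also $|h|\le Cy$ for $1/2\le|\zeta|\le R$. For large $a'$, the function
\[
\psi=\begin{cases}\max(h,a\Pi),&|\zeta|\geq R_0,\\ \max(h,a'(\Pi-y),0),&1/2\le|\zeta|\le R_0,\\ a'(\Pi-y),&|\zeta|\le1/2,\end{cases}
\]
has the stated properties, since the formulas agree near the two dividing semicircles.
\end{proof}

Start with $a_1=2$. Apply the lemma successively with $a=a_j$ and $\epsilon=1/j$ to obtain $\psi_j$, $R_j$ and $a_{j+1}=a'$. Thus $a_j\geq2^j$. We may assume that $\omega(x)\le1/x$. Put $s_0=1$ and $b_1=2$, and choose $s_j>0$ inductively so small that $y_j=R_js_j$ satisfies
\[
y_j\le s_{j-1}/4,\qquad b_jy_j^2\le1,\qquad a_{j+1}y_j\le1,
\]
and that $\omega\geq2+(j+1)a_{j+2}$ on $(0,s_j]$. Then set $b_{j+1}=b_j+a_{j+1}/s_j^2$. Define
\[
v(\zeta)=\big(s_j^{-1}\psi_j(\zeta/s_j)-b_jy\big)^+,\qquad s_j/4\le|\zeta|\le s_{j-1}/2,
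\]
and $v=2(\Pi-y)^+$ for $|\zeta|\geq1/4$. The formulas agree on the overlaps. So $v$ is subharmonic, it vanishes for $|\zeta|\geq1$, and $v\le a_j\Pi$ for $|\zeta|\geq y_j$. Let $M(y)=\max_xv$, a convex and decreasing function. By construction,
\begin{equation}\label{vprop}
v\le\frac{2y}{|\zeta|^3},\qquad M(s_j)\le\frac1{js_j},\qquad v(iy_j)\geq\frac{2^{j-1}}{y_j}.
\end{equation}

\subsection{Proof of Theorem \ref{Cex}}
Choose a continuous decreasing function $n(y)\geq0$ with $n(s_j)=j$, and put $\phi_j(x)=s_j^{-1}1_{[s_j,2s_j]}(x)$. Define
\[
\log\frac1{G(1-e^{-y})}=1+\frac1y+n(y)M(y),\qquad\log\frac1{w(e^{ix})}=|x|^{-1/2}+\sum_{j\geq1}\phi_j(x).
\]
Then $\co(w)=\T\setminus\{1\}$. For $s_{j+1}\le y\le s_j$ we have $yM(y)\le a_{j+2}$, which gives the stated bounds on $G$. These bounds imply \eqref{ExpDec} and \eqref{LogLog}.

\textit{Step 1: a large function in $\X^t(\mu)$.} Regard $v$ as a function of $z$, and extend it by zero to the domain $D=\{|z|<2\}\setminus\{1\}$. It remains subharmonic. By the Ohsawa--Takegoshi theorem \cite{OT}, for each $z_0\in D$ there is an analytic $g$ on $D$ with $g(z_0)=e^{v(z_0)}$ and $\int_D|g|^2e^{-2v}dA\le C$, where $C$ is absolute. The uniform boundedness principle and \eqref{vprop} then provide a single analytic $f$ with $\int_D|f|^2e^{-2v}dA<\infty$ and
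\begin{equation}\label{large}
\log|f(e^{-y_j})|\geq2^{j-2}/y_j\quad\text{for infinitely many }j.
\end{equation}
By \eqref{vprop} and the mean value inequality on disks of radius $c|z-1|^3$, we have $|f(z)|\le C|z-1|^{-3}$ on $\T$. Since $M$ is convex and $M(y)\le2y^{-2}$, its slope is $O(y^{-3})$. Disks of radius $cy^3$ therefore give
\[
\log^+|f|\le M(y)+3\log(1/y)+C=o(\log1/G),\qquad y\to0.
\]
Thus $f\in\X^t(\mu)$ for all $t$.

\textit{Step 2: a bound in $\Po^t(\mu)$.} Let $p$ be a polynomial of norm at most one in $\L^t(\mu)$. Put $\psi=|x|^{-1/2}+|p|^tw$, so that $\|\psi\|_{\L^1}\le C$, and let
\[
u_j=\Big(\log|p|-P\Big[\psi+\sum_{i<j}\phi_i\Big]\Big)^+.
\]
These functions are subharmonic and bounded by $\log^+\|p\|_\infty$, and their boundary values vanish outside of the arc $0\le x\le2s_j$. Let $P_1$ be the Poisson kernel at $1\in\T$, which is comparable to $\Pi$ for $|\zeta|\le1$. Let $m_j$ be the least constant such that $u_j\le m_jP_1$ for $|\zeta|\geq4s_j$. Comparison with the harmonic measure of that arc gives $m_j\le Cs_j\log^+\|p\|_\infty$, so $m_j\to0$.

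By \eqref{vprop}, $\log1/G\le3/s_j$ for $y\geq s_j$. The mean value inequality then gives $u_{j+1}\le C/s_j$ on the segment $\{|x|\le s_j,\ y=2s_j\}$. The function $m_{j+1}P_1-u_{j+1}$ is non-negative and superharmonic in the half-annulus $s_j/2<|\zeta|<8s_j$, and on the segment it is at least $(cm_{j+1}-C)/s_j$. On the semicircle $|\zeta|=4s_j$, the harmonic measure of the segment in the half-annulus is at least $cy/s_j$, by Hopf's lemma and scaling. So for some constant $0<c_1<1$,
\[
u_{j+1}\le\big((1-c_1)m_{j+1}+C\big)P_1
\]
on this semicircle, and by the maximum principle also outside of it. In the same region,
\[
u_j\le u_{j+1}+P[\phi_j]\le u_{j+1}+CP_1.
\]
Hence $m_j\le(1-c_1)m_{j+1}+C$, with constants independent of $j$ and $p$. Iterating, and using $m_j\to0$, we obtain $m_j\le C/c_1$. Since $y_j\geq4s_j$, this gives
\[
\log\mathcal E(e^{-y_j})\le Cj/y_j.
\]
By \eqref{large}, $f$ does not belong to $\Po^t(\mu)$. \qed

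\section{Proofs of Theorem \ref{Inv} and Corollary \ref{Parseval}}\label{appsec}

\begin{proof}[Proof of Theorem \ref{Inv}]
Write $h=\theta SO$, where $O$ is outer, $S$ is singular inner with its measure supported on $E$, and the singular measure of the inner function $\theta$ is carried by $U$. The function $S^{-1/j}$ is analytic and unimodular on $U$, and $\log|S^{-1/j}|\le C/(j\delta)$. For large $j$, Theorem \ref{B} places it in $\Po^t(\mu)$, and so $S^{1/j}$ is cyclic. Bounded outer functions are cyclic, as are products of bounded cyclic functions. Hence $[h]=[\theta]$. Also, $f/h$ is locally Smirnov exactly when $f/\theta$ is. One inclusion is now Lemma \ref{inclusion}.

For the other, let $f\in\Po^t(\mu)$ be such that $f/\theta$ is analytic and locally Smirnov. Let $k$ be an element of the dual of $\L^t(\mu)$ which annihilates $[\theta]$, and put $\sigma=fk\mu$. Let $H$ be the function \eqref{H} for the pair $f/\theta$, $\theta k$. Lemma \ref{defect}(ii), used for the pair $f$, $\theta k$, gives
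\[
\theta H=\C(\theta\sigma)-\theta\,\C\sigma.
\]
By \eqref{weak}, $\theta H$ lies in the Hardy space $H^{1/2}$. So $H$ is in the Nevanlinna class, and its singular denominator divides $\theta$. That denominator has no mass on $U$, because $H$ is locally Smirnov. Thus $H\in\N^+$. The measure $\theta\sigma$ annihilates the polynomials, so $\Rf(\theta\sigma)=0$, and \eqref{jump} gives $H=-\Rf\sigma$ almost everywhere on $\T$. By Lemma \ref{defect}(iii), $\int fk\,d\mu=0$. Hence $f\in[\theta]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Parseval}]
Take $w=|g|/(1+|f|)$ on $\co(|g|)$ and $w=0$ elsewhere. Since $\log^+|f|$ is locally integrable on $\co(|g|)$, we have $\co(w)=\co(|g|)$, and $f\in\X^2(\mu)$. Both sides of the formula are continuous functionals of $f$ in the norm of $\L^2(\mu)$, by \eqref{decay} and the integrability of $|g|^2/w$ on the core. They agree on polynomials, which are dense in $\X^2(\mu)$ by Theorem \ref{A}.
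\end{proof}

\end{document}
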